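\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
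\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Graded Morita Equivalence of Higher-Rank Graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $C^*$-algebras of finite primitive aperiodic $k$-graphs, for every $k$, up to graded Morita equivalence and up to graded isomorphism. An isomorphism of dimension modules comes from an equivalence exactly when it extends to a $K$-theory class over the $k$-torus whose Chern numbers vanish. For $k=1$ this recovers a theorem of Bratteli and Kishimoto. For $k=2$ we compute the obstruction from signs of permutations and show that it can be nonzero. Lastly, in every rank, we show that the simple $C^*$-algebras of finite $k$-graphs without sources that have a given dimension module fall into finitely many graded Morita equivalence classes. There is only one class if the module is divisible by every prime $p\le k/2+1$.
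\end{abstract}

\maketitle

\section{Introduction}

We consider $k$-graph $C^*$-algebras together with their canonical $\ZZ^k$-gradings, or equivalently their gauge actions. Quigg, Ruiz and Sims \cite{QRS} showed that, for saturated gradings, graded Morita equivalence is the same as graded stable isomorphism. For $k=1$ they combined this with a theorem of Bratteli and Kishimoto \cite{BK}, by which the algebras of two primitive graphs are equivalent exactly when their dimension modules are isomorphic. This is the primitive case of the analytic form of Hazrat's graded classification conjecture. See \cite{BDR} for a classification up to graded homotopy, and \cite{BD} for the failure of the algebraic form. For higher rank, Hazrat, Mukherjee, Pask and Sardar asked when the dimension module determines the graded Kumjian--Pask algebra, and which maps of dimension modules lift \cite[Problem~1.1 and Question~1.2]{HMPS}. They gave a periodic counterexample to classification and a sufficient combinatorial condition for lifting.

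We answer the $C^*$-algebraic forms of both questions for finite primitive aperiodic $k$-graphs, in every rank, and we allow twists by $2$-cocycles. To two such graphs we attach a mapping torus over $\TT^k$. Graded homomorphisms, up to approximate equivalence, correspond bijectively to the positive $K_0$-classes of this mapping torus whose Chern numbers vanish (Theorem~\ref{thm-morphisms}). The algebras are graded Morita equivalent if and only if some isomorphism of dimension modules extends to such a class (Theorem~\ref{thm-main}).

For $k=2$ the obstruction is one real number modulo a countable group, and we give a closed formula for it (Theorem~\ref{thm-two}). For example, the gauge action of an aperiodic one-vertex $2$-graph with $m$ blue and $n$ red edges is classified by $(m,n)$ together with, when $mn$ is odd, the sign of the permutation that gives the factorisation rules. So the dimension module is not a complete invariant, even for simple algebras. We end by showing that in every rank it is complete up to finite ambiguity, and complete when it is divisible by the primes $p\le k/2+1$. These last results apply to all finite $k$-graphs without sources whose $C^*$-algebras are simple (Theorem~\ref{thm-finite} and Corollary~\ref{cor-simple}). We do not treat nonsimple algebras.

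Dually, our results concern trace-scaling actions of $\ZZ^k$ on stable AF algebras. The closest earlier work treats single trace-scaling automorphisms \cite{EK,BK} and certain actions of $\ZZ^2$ on unital AF algebras \cite{Na,KM,Ma}, and the use of Rokhlin towers together with Lipschitz homotopies comes from that work. The idea of classifying actions by bundles over the classifying space is due to Izumi; see \cite{IM} for Kirchberg algebras. The relation between almost flatness and characteristic classes goes back to \cite{CGM}.

\section{Graded $k$-graph algebras}

All gradings are over $\ZZ^k$ and come from actions of $\TT^k$, so the graded homomorphisms are the equivariant ones. All $k$-graphs \cite{KP} are finite and have no sources. We write $e_1,\dots,e_k$ for the generators of $\NN^k$, and put $\one=\sum_i e_i$ and $I=[0,1]$.

\begin{dfn}
A $k$-graph $\Lambda$ is \emph{primitive} if there is $l\in\NN^k$ with $v\Lambda^lw\neq\emptyset$ for all vertices $v,w$. It is \emph{aperiodic} if every vertex is the range of an infinite path $x$ whose shifts $\varsigma^n(x)$, $n\in\NN^k$, are distinct.
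\end{dfn}

Let $\Lambda$ be primitive. Then $\Lambda$ is aperiodic if and only if $C^*(\Lambda)$ is simple \cite{RS}. The commuting matrices $M_i(v,w)=|v\Lambda^{e_i}w|$ have strictly positive common eigenvectors:
\[
M_i\xi=\rho_i\xi,\qquad \eta M_i=\rho_i\eta,\qquad \eta\cdot\xi=1.
\]
We use multi-index notation for $M^n$ and $\rho^n$. If $\Lambda$ is aperiodic, then $\rho^\one>1$.

Given a normalised $\TT$-valued $2$-cocycle $c$ on $\Lambda$, the twisted algebra $C^*(\Lambda,c)$ of \cite{KPS} is universal for partial isometries $s_\mu$ such that the $p_v=s_v$ are mutually orthogonal projections and
\[
s_\mu s_\nu=c(\mu,\nu)s_{\mu\nu},\qquad s_\mu^*s_\mu=p_{s(\mu)},\qquad p_v=\sum_{\mu\in v\Lambda^n}s_\mu s_\mu^*.
\]
It is graded by giving $s_\mu$ degree $d(\mu)$.

Grade $\ell^2(\ZZ^k)$ by giving $\delta_g$ degree $-g$. For a graded algebra $B$, the resulting grading of $B\otimes\Kk(\ell^2(\ZZ^k))$ is the bivalent grading of \cite{QRS}. Its degree-zero part is
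\[
\bar B=\clsp\{b\otimes\e_{g,h}:b\in B_{g-h}\}.
\]
The unitary $u_n\colon\delta_g\mapsto\delta_{g-n}$ has degree $n$, and $\beta^n=\Ad(1\otimes u_n)$ defines an action of $\ZZ^k$ on $\bar B$. An unadorned $\Kk$ is always trivially graded, so $B\otimes\Kk$ has the univalent grading.

\begin{dfn}
The \emph{dimension module} $\Delta_\Lambda$ of $\Lambda$ is the ordered group $K_0(\bar A)$, where $A=C^*(\Lambda,c)$, with the action $z^n=\beta^n_*$ of $\ZZ^k$.
\end{dfn}

We use the following standard facts; compare \cite[Section~5]{KP} and \cite{HMPS}. The algebra $\bar A$ is AF, and $\Delta_\Lambda$ is the stationary dimension group of $M^\one$, whatever $c$ is. As a module it has generators $[v]=[p_v\otimes\e_{0,0}]$ and relations $[v]=z^{e_i}\sum_wM_i(v,w)[w]$. If $\Lambda$ is primitive and aperiodic, then $\bar A$ is simple and nonelementary; in particular $A$ is saturated. Up to scaling, $\bar A$ then has a unique densely defined lower semicontinuous trace $\tau$, and $\tau(z^n[v])=\rho^{-n}\xi_v$. The group $\tau(\Delta_\Lambda)$ is dense in $\RR$, and a nonzero element of $\Delta_\Lambda$ is positive exactly when its trace is strictly positive.

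Until Corollary~\ref{cor-simple}, $\Lambda$ and $\Gamma$ are primitive aperiodic $k$-graphs, and
\[
A=C^*(\Lambda,c),\qquad B=C^*(\Gamma,c'),\qquad V=\Lambda^0.
\]
From now on $\tau$ denotes the trace on $\bar B$. We call a module map $\Phi\colon\Delta_\Lambda\to\Delta_\Gamma$ \emph{positive} if each $\Phi[v]$ is positive and nonzero. If such a map exists, then $(\tau(\Phi[v]))_v$ is a positive eigenvector of each $M_i$, and so the two graphs have the same $\rho$. We therefore assume that they do.

Fix an infinite multiple $s_\mu\mapsto t_\mu$ of a unital representation of $A$, acting on a separable, trivially graded Hilbert space $\Hh$. The formula
\[
\pi(s_\mu)=1\otimes u_{d(\mu)}\otimes t_\mu
\]
defines a graded homomorphism from $A$ to the multipliers of $B\otimes\Kk(\ell^2(\ZZ^k)\otimes\Hh)$. Put
\[
D=\bigoplus_{v\in V}\bar B\otimes\Kk(t_v\Hh),\qquad
\sigma^n(a)=\sum_{\mu\in\Lambda^n}\pi(s_\mu)a\pi(s_\mu)^*\quad(a\in D).
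\]
Then $\sigma$ is an action of $\NN^k$ by endomorphisms of $D$, and
\begin{equation}\label{eq-commute}
\pi(s_\mu)a=\sigma^{d(\mu)}(a)\pi(s_\mu).
\end{equation}
Write $\sigma_i=\sigma^{e_i}$. It acts on $K_0(D)=\Delta_\Gamma^V$ as $z^{e_i}M_i$. So $\Phi\mapsto(\Phi[v])_v$ identifies the module maps $\Delta_\Lambda\to\Delta_\Gamma$ with the $\sigma$-invariant elements of $K_0(D)$.

The traces $\tau\otimes\operatorname{Tr}$ on the summands of $D$ form a vector-valued trace $\vec\tau$. It satisfies $\vec\tau\circ\sigma_i=Q_i\vec\tau$, where $Q_i=\rho_i^{-1}M_i$. Hence the trace $\bar\tau=\eta\cdot\vec\tau$ is $\sigma$-invariant.

\begin{dfn}
The \emph{mapping torus} is the $C^*$-algebra
\[
T=T(A,B)=\{f\in C_b([0,\infty)^k,D):f(t+n)=\sigma^n(f(t))\text{ for all }n\in\NN^k\}.
\]
Evaluation at $0$ sends each $x\in K_0(T)$ to a module map $\ev(x)\colon\Delta_\Lambda\to\Delta_\Gamma$. We call $x$ \emph{positive} if $\ev(x)$ is positive.
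\end{dfn}

The algebra $T$ is stable, so we may form direct sums of projections in it. An element of $T$ is the same thing as a map on $I^k$ with $f|_{t_i=1}=\sigma_i\circ f|_{t_i=0}$ for all $i$. For $J\subseteq\{1,\dots,k\}$, let $I_J=\{t\in I^k:t_i=0\text{ for }i\notin J\}$. The values of $f$ on $\partial I_J$ are determined by its values on the smaller faces $I_{J'}$, and there is no constraint in the interior of $I_J$. So we can construct such maps, and extend homotopies of them, by induction over the $I_J$, just as on a CW complex.

\begin{lem}\label{lem-Kstable}
Let $C$ be a finite direct sum of simple, unital, infinite-dimensional AF algebras, or the algebra of bounded sequences in such a sum. Then the natural map $\pi_j(U(C))\to K_{j+1}(C)$ is an isomorphism for all $j\geq0$.
\end{lem}

\begin{proof}
Every finite subset of $C$ almost commutes with a unital copy of $\MM_2\oplus\MM_3$; in the second case, choose the copies coordinatewise. So every separable subset of $C$ lies in a separable, unital, approximately divisible subalgebra. Such subalgebras are $\mathcal Z$-stable \cite{TW}, and the conclusion holds for unital $\mathcal Z$-stable algebras \cite{Ji}.
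\end{proof}

\begin{lem}\label{lem-X}
Let $\Phi$ be a positive module map, and let $X=X_\Phi$ be the space of projections in $D$ of class $\Phi$. Then $X$ is path connected, and $\pi_j(X)\cong K_j(D)$ for $j\geq1$. Each $x\in K_0(T)$ with $\ev(x)=\Phi$ is the class of a projection in $T$, and this projection is unique up to homotopy.
\end{lem}

\begin{proof}
Fix $q\in X$. Since $D$ has cancellation, $W=\{y\in D:y^*y=q\}$ is a principal $U(qDq)$-bundle over $X$. Given a compact subset of $W$, stability of $D$ provides $y'\in W$ whose range is almost orthogonal to the ranges of all its members. The polar parts of line segments then contract the subset to $y'$. So $W$ is weakly contractible, and the first assertion follows from Lemma~\ref{lem-Kstable}.

Let $X_\infty$ be the direct limit of the spaces of projections in $\MM_{2n}(\widetilde D)$ that are congruent to $1_n\oplus0_n$ modulo $\MM_{2n}(D)$. Then $K_0(T)$ is the set of homotopy classes of maps $I^k\to X_\infty$ that satisfy the boundary conditions. By the first assertion, the $\sigma$-equivariant map $q\mapsto1\oplus q$ is a weak equivalence from $X$ onto a component of $X_\infty$. Induction over the faces $I_J$ gives the second assertion.
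\end{proof}

We take all maps from polyhedra to spaces of projections to be piecewise smooth. This loses nothing: a continuous map can be approximated, relative to a subpolyhedron on which it is already piecewise smooth, by linear interpolation followed by functional calculus. Such a map $f$ into $D$ has the closed $\RR^V$-valued Chern form
\[
\ch(f)=\sum_{j\geq1}\frac{1}{j!\,(2\pi i)^j}\,\vec\tau\big(f(df)^{2j}\big).
\]
Note that we omit the term of degree zero. The traces are taken in the corners $f(t)Df(t)$, where they are bounded. We have $\ch(\sigma_i\circ f)=Q_i\ch(f)$. By Bott periodicity for matrix algebras, integration of $\ch$ over $S^{2j}$ is, up to sign, the map
\begin{equation}\label{eq-sphere}
\pi_{2j}(X)\cong K_0(D)\xrightarrow{\ \vec\tau\ }\RR^V,
\end{equation}
and this map has dense range.

For a projection $f\in T$, the scalar form $\eta\cdot\ch(f)$ descends to the torus $\RR^k/\ZZ^k$. Its periods are homotopy invariant, so Lemma~\ref{lem-X} allows the following definition.

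\begin{dfn}
Let $x\in K_0(T)$ be positive, and let $f\in T$ be a projection of class $x$. The \emph{Chern numbers} of $x$ are the real numbers
\[
\ch_J(x)=\int_{I_J}\eta\cdot\ch(f),\qquad |J|=2,4,6,\dots.
\]
We say that a class is \emph{flat} if it is positive and all its Chern numbers vanish.
\end{dfn}

\section{Constructing Rokhlin towers}

In this section we show that $\beta$ has the Rokhlin property. The results of \cite{Na,Ma} do not apply, since $\bar B$ is nonunital and $\beta$ moves $K$-theory. We obtain equivariant matrix units instead by inserting marked cycles into paths. We then close the towers up by Berg's technique \cite{Be} and absorb the remainder by Kishimoto's method \cite{Ki}. A subscript $\omega$ denotes the norm ultrapower along a free ultrafilter on $\NN$.

\begin{lem}\label{lem-rokhlin}
Let $N\geq1$, and let $\ZZ^k$ act on $Y=(\ZZ/N\sqcup\ZZ/(N+1))^k$ by translation. There is a $\ZZ^k$-equivariant homomorphism $\bar B\otimes C(Y)\to\bar B_\omega$ that sends $b\otimes1$ to $b$.
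\end{lem}

\begin{proof}
In this proof all paths, and the vectors $\xi$ and $\eta$, belong to $\Gamma$. The formula $\gamma^g(a)=\sum_{\mu\in\Gamma^g}s_\mu as_\mu^*$ defines an action of $\NN^k$ by unital graded endomorphisms of $\bigoplus_vp_vBp_v$. Write $\gamma_i=\gamma^{e_i}$. Let $C=\bigoplus_vp_vB_0p_v$, and let $\tr_v$ be the unique tracial state of the $v$th summand. The range of $\gamma^g$ commutes with $F_g=\operatorname{span}\{s_\mu s_\nu^*:\mu,\nu\in\Gamma^g\}$, and $\bigcup_gF_g$ is dense in $B_0$. Expanding $a$ in matrix units gives
\begin{equation}\label{eq-independent}
\tr_v(a\gamma^g(b))\le\tr_v(a)\max_w\tr_w(b)\qquad\text{for positive }a\in C\cap F_g\text{ and }b\in C.
\end{equation}

\emph{Step 1: marked cycles.} The formula $\mathsf m(Z(\mu))=\eta_{r(\mu)}\rho^{-d(\mu)}\xi_{s(\mu)}$ defines a shift-invariant probability measure on $\Gamma^\infty$. It has full support, and it is an ergodic Markov measure for $\varsigma^\one$. For $g\neq g'$, the set $\{x:\varsigma^g(x)=\varsigma^{g'}(x)\}$ is closed, forward invariant and proper, so it is null. Thus the natural extension is an essentially free action of $\ZZ^k$.

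Fix $R\geq1$, and apply the Rokhlin lemma for $\ZZ^k$ \cite{KW} to the cube $\{0,\dots,2R\}^k$. Approximate the base by a union of cylinders, translate it, and delete overlaps. This gives $h\in\NN^k$ and $W\subseteq\Gamma^h$ such that the sets $\varsigma^{-g}(Z(\mu))$, for $\mu\in W$ and $g\in\{0,\dots,2R\}^k$, are disjoint and have total measure at least $1/2$.

Fix $l$ as in the definition of primitivity. For $\mu\in W$ and each vertex $v$, choose a cycle $\lambda(v,\mu)=\alpha\mu\alpha'$ based at $v$ with $d(\alpha)=d(\alpha')=l$. Then $w_\mu=\sum_vs_{\lambda(v,\mu)}$ is an isometry of degree $h+2l$ in $\bigoplus_vp_vBp_v$. The range projection of $\gamma^g(w_\mu)$ is dominated by the characteristic function of $\varsigma^{-g-l}(Z(\mu))$, so these ranges are mutually orthogonal. Hence
\[
\Theta(\e_{g,g'})=\sum_{\mu\in W}\gamma^g(w_\mu)\gamma^{g'}(w_\mu)^*
\]
defines a homomorphism $\Theta\colon\Kk(\ell^2(\{0,\dots,2R\}^k))\to C$. It satisfies $\gamma_i\Theta(\e_{g,g'})=\Theta(\e_{g+e_i,g'+e_i})$ whenever both sides are defined. Moreover
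\[
\tr_v\Theta(\e_{g,g})=|W|\rho^{-h-2l}\geq\kappa R^{-k}
\]
for all $v$, where $\kappa>0$ does not depend on $R$.

\emph{Step 2: cyclic towers.} Let $\mathcal N_R=\Kk(\ell^2((\ZZ/R)^k))$, with $\ZZ^k$ acting by translation. Define an isometry $U\colon\ell^2((\ZZ/R)^k)\to\ell^2(\{0,\dots,2R-1\}^k)$ by
\[
(U\zeta)(g)=\zeta(g\bmod R)\prod_i\sin(\pi g_i/2R).
\]
It intertwines the cyclic shifts with the coordinate shifts up to $O(1/R)$. So $\Theta\circ\Ad U\colon\mathcal N_R\to C$ is equivariant for the generators up to $O(1/R)$, and the image of its unit has all traces at least $\kappa$. Fix $P\geq1$. If $P'$ is coprime to $P$, then $\mathcal N_P$ embeds unitally and equivariantly in $\mathcal N_{PP'}$. Letting $P'\to\infty$, we obtain an equivariant homomorphism $\iota_0\colon\mathcal N_P\to C_\omega$ with $\tr_v\iota_0(1)\geq\kappa$ for all $v$.

Let $\iota\colon\mathcal N_P\to C_\omega$ be any equivariant homomorphism. Represent the images of its matrix units by sequences whose $n$th terms lie in $C\cap F_{g_n}$. Applying $\gamma^{g_n}$ to the $n$th terms of $\iota_0$ gives an equivariant homomorphism $\iota_0'$ whose range commutes with that of $\iota$. Then $\iota'=\iota+(1-\iota(1))\iota_0'$ is an equivariant homomorphism, and \eqref{eq-independent} gives
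\[
\tr_v(1-\iota'(1))\le(1-\kappa)\tr_v(1-\iota(1)).
\]
After finitely many repetitions we have an equivariant $\iota$ for which the invariant projection $r=1-\iota(1)$ satisfies $\tr_v(r)<\tr_v\iota(\e_{0,0})$ for all $v$. By comparison, there is $y_0\in C_\omega$ with $y_0^*y_0=r$ and $y_0y_0^*\le\iota(\e_{0,0})$.

\emph{Step 3: absorbing the remainder.} Let $n\equiv N\pmod{N(N+1)}$, so that $N\mid n$ and $N+1\mid n+1$. Take $P=nm$ in Step~2, let $S=\{g\in\{0,\dots,P-1\}^k:n\mid g_1\}$, and put
\[
f_a=\sum_{g_1\equiv a\ (\mathrm{mod}\ n)}\iota(\e_{g,g})\quad(a\in\ZZ/n),\qquad y=|S|^{-1/2}\sum_{g\in S}\gamma^g(y_0).
\]
Then $r+\sum_af_a=1$, $y^*y=r$ and $yy^*\le f_0$. Also $\gamma_1(f_a)=f_{a+1}$, and $\gamma_j(f_a)=f_a$ for $j\neq1$. Each of $\gamma_1^n,\gamma_2,\dots,\gamma_k$ moves $y$ by at most $2m^{-1/2}$. By a diagonal argument as $m\to\infty$, we may assume that they all fix $y$.

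If $r\neq0$, the elements $\gamma_1^a(y)$, $a\in\ZZ/n$, generate a copy of $\MM_{n+1}$. It is fixed pointwise by $\gamma_2,\dots,\gamma_k$, and $\gamma_1$ acts on it as conjugation by the direct sum of $1$ and a cyclic shift of order $n$. This unitary has eigenvalues $e^{2\pi ia/n}$, $0\le a\le n$. It is therefore within $2\pi/n$ of a unitary with eigenvalues $e^{2\pi ia/(n+1)}$, which cyclically permutes an orthonormal basis. Add up the corresponding rank-one projections according to their indices modulo $N+1$, and add up the projections $f_a-\gamma_1^a(yy^*)$ according to $a$ modulo $N$. If $r=0$, use only the second family. A diagonal argument as $n\to\infty$ gives projections in $C_\omega$ with sum $1$, indexed by $\ZZ/N\sqcup\ZZ/(N+1)$, that are translated by $\gamma_1$ and fixed by $\gamma_2,\dots,\gamma_k$.

Do the same in each coordinate. By applying endomorphisms termwise as in Step~2, we may assume that the $k$ families commute with each other and with $B_0$. Their products $(E_j)_{j\in Y}$ satisfy $\gamma^g(E_j)=E_{j+g}$, and so $s_\mu E_j=E_{j+d(\mu)}s_\mu$. Hence $bE_j=E_{j+g}b$ for all $b\in B_g$. The required homomorphism is $(b\otimes\e_{g,h})\otimes1_{\{j\}}\mapsto bE_{j+h}\otimes\e_{g,h}$.
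\end{proof}

\section{Flattening projections}

In this section we show that a flat class is represented by almost invariant projections of $D$, in an essentially unique way. We first pass to a large finite cover of the torus. Because the Chern numbers vanish, we can make a projection vary slowly there. The towers then bring us back to the original torus.

Fix a positive module map $\Phi$, and let $X=X_\Phi$.

\begin{lem}\label{lem-cell}
For each $m\geq1$ and $L>0$ there is $L'>0$ with the following property. If $f\colon I^m\to X$ is $L$-Lipschitz on $\partial I^m$ and $\|\int_{I^m}\ch(f)\|\le L$, then $f$ is homotopic relative to $\partial I^m$ to an $L'$-Lipschitz map.
\end{lem}

\begin{proof}
Fix $q\in X$ and let $C=qDq$. Let $\mathbf X\subseteq\ell^\infty(\NN,D)$ be the space of sequences in $X$. The first paragraph of the proof of Lemma~\ref{lem-X} shows that $\mathbf X$ is path connected and that $\pi_j(\mathbf X)\cong K_j(\ell^\infty(\NN,C))$ for $j\geq1$. Every unitary in a matrix algebra over $C$ is joined to $1$ by a path of length at most $4$, so this group is zero for odd $j$. For even $j$, cancellation and comparison in $C$ identify it, through the coordinate maps, with the group of sequences in $\pi_j(X)=K_0(D)$ on which $\vec\tau$ is bounded.

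Suppose that the lemma fails. Choose $f_n$ satisfying the hypotheses with no $n$-Lipschitz representative. Their boundary values define a Lipschitz map $\partial I^m\to\mathbf X$. Each coordinate is null-homotopic, so by the previous paragraph this map has an extension $F=(F_n)\colon I^m\to\mathbf X$.

Any such extension can be perturbed, relative to the boundary, to be Lipschitz and coordinatewise piecewise smooth. To see this, use a collar to extend the boundary values to a self-adjoint map $F'$ into $\ell^\infty(\NN,D)$ with those properties. Then approximate $F-F'$ by a piecewise linear map vanishing on the boundary, add $F'$, and apply functional calculus.

The integrals of $\ch(F_n)$ are now bounded. By \eqref{eq-sphere}, the differences between $f_n$ and $F_n$ in $\pi_m(X)$ have bounded traces if $m$ is even, and they vanish if $m$ is odd. So they come from an element of $\pi_m(\mathbf X)$. Modify $F$ by this element and make it Lipschitz again. Then each $F_n$ is homotopic to $f_n$ relative to the boundary, which is a contradiction for large $n$.
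\end{proof}

For $p\in\NN^k$ with positive entries, let $T_p\supseteq T$ be the algebra of all $f\in C_b([0,\infty)^k,D)$ such that $f(t+p_ie_i)=\sigma_i^{p_i}(f(t))$ for all $i$. Let $Z$ be either a point or $I$. After rescaling $\prod_i[0,p_i]$ to $I^k$, a family of $X$-valued projections in $T_p$ indexed by $Z$ is a map
\[
h\colon Z\times I^k\to X\quad\text{with}\quad h|_{t_i=1}=\sigma_i^{p_i}\circ h|_{t_i=0}.
\]
We call such a map a \emph{$p$-family}.

A \emph{cochain} is a function from the subsets of $\{1,\dots,k\}$ to $\RR^V$. We give cochains the maximum norm and the Koszul differential
\[
(\partial_pb)(J)=\sum_{i\in J}(-1)^{|\{j\in J:j<i\}|}(Q_i^{p_i}-1)\,b(J\setminus\{i\}).
\]
We have $\RR^V=\RR\xi\oplus\eta^\perp$, and $\partial_p$ vanishes on the first summand. On the second summand the complex is exact. Indeed, $Q^{jp}-1$ lies in the ideal generated by the $Q_i^{p_i}-1$, and it is invertible on $\eta^\perp$ for large $j$ by primitivity. Thus
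\begin{equation}\label{eq-exact}
b\text{ is a coboundary}\iff\partial_pb=0\text{ and }\eta\cdot b=0.
\end{equation}

A $p$-family $h$ determines the cochain $c_p(h)(J)=\int_{Z\times I_J}\ch(h)$. If $H$ is a homotopy of $p$-families from $h$ to $h'$ that is stationary over $\partial Z$, then Stokes' theorem gives
\begin{equation}\label{eq-stokes}
c_p(h')-c_p(h)=\pm\partial_pb,\qquad\text{where }b(J)=\int_{I\times Z\times I_J}\ch(H).
\end{equation}

\begin{lem}\label{lem-scale}
There is $L>0$, independent of $p$, with the following property. Let $h$ be a $p$-family that is $1$-Lipschitz over each point of $\partial Z$, and suppose that $c_p(h)$ is within distance $1$ of a coboundary. Then $h$ is homotopic through $p$-families, relative to $\partial Z\times I^k$, to an $L$-Lipschitz family.
\end{lem}

\begin{proof}
We use induction on the dimension $m$ of the cells $Z\times I_J$. By \eqref{eq-stokes}, homotopies preserve the hypothesis. Suppose that $h$ is Lipschitz on the cells of dimension less than $m$, with a constant independent of $p$ and $h$. Since the $\sigma_i^{p_i}$ are contractions, the same is true on the boundary of each $m$-cell.

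If $m$ is odd, then $c_p(h)$ vanishes on the $m$-cells. Suppose that $m$ is even. The self-homotopies of $h$ on an $(m-1)$-cell, relative to its boundary, are classified by $\pi_m(X)$. By \eqref{eq-sphere}, their Chern integrals are dense in $\RR^V$. Any choice of such self-homotopies extends to a homotopy of $p$-families. So by \eqref{eq-stokes} we can change $c_p(h)$ on the $m$-cells by an arbitrarily good approximation to any coboundary, while ending with the same map on the smaller cells. We may therefore assume that $c_p(h)$ has norm at most $2$ on the $m$-cells.

In either case, apply Lemma~\ref{lem-cell} to each $m$-cell and extend the homotopies. The new Lipschitz constant is again independent of $p$ and $h$.
\end{proof}

We say that $a\in D$ is \emph{$\theta$-invariant} if $\|\sigma_i(a)-a\|<\theta$ for all $i$. Let $\hat a\in T$ be the multilinear interpolation of $n\mapsto\sigma^n(a)$. Suppose that $q$ is a $\theta$-invariant projection, where $\theta$ is smaller than a constant depending only on $k$. Applying functional calculus to $\hat q$ gives an $O(\theta)$-Lipschitz projection $f_q\in T$ with $f_q(0)=q$. We write
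\[
\langle q\rangle=[f_q]\in K_0(T).
\]
If $y$ is a sufficiently invariant partial isometry, then $\hat y$ shows that $\langle y^*y\rangle=\langle yy^*\rangle$. If a projection $f\in T$ has sufficiently small oscillation on $I^k$, then $\langle f(0)\rangle=[f]$.

\begin{lem}\label{lem-flat}
Let $x\in K_0(T)$ be flat, and let $\varepsilon>0$ be small.
\begin{enumerate}
\item There is an $\varepsilon$-invariant projection $q\in D$ with $\langle q\rangle=x$.
\item There is $\theta>0$ such that, whenever $q,q'\in D$ are $\theta$-invariant projections with $\langle q\rangle=\langle q'\rangle=x$, there is an $\varepsilon$-invariant $w\in D$ with $w^*w=q$ and $ww^*=q'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi=\ev(x)$, let $L$ be as in Lemma~\ref{lem-scale}, and fix $N$ large in terms of $L$, $k$ and $\varepsilon$. Below, $p$ ranges over $\{N,N+1\}^k$. The set $Y$ of Lemma~\ref{lem-rokhlin} is the disjoint union of the groups $\prod_i\ZZ/p_i$. Tensoring the map of that lemma with $\bigoplus_v\Kk(t_v\Hh)$ gives an equivariant homomorphism $D\otimes C(Y)\to D_\omega$, which we write as $a\otimes1_{\{(p,g)\}}\mapsto aE_{p,g}$. Put $m=(N+1)\one$, and for $f_p\in T_p$ define
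\[
\Psi((f_p)_p)(t)=\sum_p\ \sum_{0\le g_i<p_i}\sigma^g\big(f_p(t+m-g)\big)E_{p,g}.
\]
Then $\Psi$ is a homomorphism from $\bigoplus_pT_p$ to the mapping torus of $(D_\omega,\sigma)$; the terms with $g_i=p_i-1$ wrap around correctly by the definition of $T_p$. It does not increase Lipschitz constants. If all $f_p$ equal one element $f\in T$, then $\Psi((f_p)_p)=f(\cdot+m)$.

(1) Let $f\in T$ be a projection of class $x$, and regard it as a $p$-family with $Z$ a point. Stokes' theorem gives $\partial_pc_p(f)=0$. Also $\eta\cdot c_p(f)(J)=\big(\prod_{i\in J}p_i\big)\ch_J(x)=0$. By \eqref{eq-exact} and Lemma~\ref{lem-scale}, $f$ is homotopic in $T_p$ to a projection $f_p$ that is $L/N$-Lipschitz in the original coordinates. So $\Psi((f_p)_p)$ is $L/N$-Lipschitz. It is homotopic to $f(\cdot+m)$, and hence, by translation, to $f$.

Elements of the mapping torus of $D_\omega$ lift face by face to equicontinuous sequences in $T$, and this embeds that mapping torus in $T_\omega$. Represent $\Psi((f_p)_p)$ by a sequence of projections in $T$. Along $\omega$, almost every term has class $x$ and has oscillation at most $2kL/N$ on $I^k$. Let $q$ be the value at $0$ of such a term.

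(2) By Lemma~\ref{lem-X}, there is a homotopy $h$ in $T$ from $f_q$ to $f_{q'}$. We claim that $h$ can be chosen with $\eta\cdot c_\one(h)$ as small as we like.

The automorphism $\beta^n\otimes\id$ of $D$ commutes with $\sigma$ and scales $\vec\tau$ by $\rho^{-n}$. Let $f'$ be the image of $f_q$ under it. If $(k+1)\rho^{-n}<1$, then $x-(k+1)[f']$ is positive, so it is the class of a projection $f''\in T$. Let $e$ be a map from $S^1\times\TT^k$ to the projections of rank $k+1$ in a matrix algebra that is constant on $\{1\}\times\TT^k$. Then $f''\oplus(e\otimes f')$ is a loop of projections in $T$, and its base point is homotopic to $f_q$. Since $[f']$ is flat, the periods of $\eta\cdot\ch$ for this loop are $\rho^{-n}\bar\tau(\Phi)$ times the Chern numbers of $e$. The maps $e$ realise all of $K^0(S^1\times\TT^k,\{1\}\times\TT^k)$. So their Chern numbers over the subtori $S^1\times\TT^J$, with $|J|$ odd, form a lattice of full rank. Since $\rho^{-n}$ can be arbitrarily small, concatenating $h$ with a suitable loop proves the claim.

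Now regard $h$ as a $p$-family with $Z=I$. Since $N$ is fixed, we can make $\eta\cdot c_p(h)$ arbitrarily small, and $\partial_pc_p(h)=\pm(c_p(f_{q'})-c_p(f_q))$ tends to $0$ with $\theta$. By \eqref{eq-exact} and finite dimensionality, Lemma~\ref{lem-scale} applies for every $p$ once $\theta$ is small enough. It gives $L$-Lipschitz $p$-families $h_p$ from $f_q$ to $f_{q'}$.

Divide $I$ at equally spaced points $s_j$ into $\lceil2L\rceil$ intervals, and multiply the polar parts of the elements $h_p(s_{j+1},\cdot)h_p(s_j,\cdot)$. The result is a partial isometry $w_p\in T_p$ from $f_q$ to $f_{q'}$. It is $L'/N$-Lipschitz in the original coordinates, where $L'$ depends only on $L$. So $\Psi((w_p)_p)(0)$ is a partial isometry in $D_\omega$ from $\sigma^m(q)$ to $\sigma^m(q')$ that each $\sigma_i$ moves by at most $L'/N$. These two projections are within $k(N+1)\theta$ of $q$ and $q'$. So, for small $\theta$ and a suitable term $a$ of a representing sequence, the polar part of $q'aq$ is the required element $w$.
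\end{proof}

\section{Classifying graded homomorphisms}

We now translate between graded homomorphisms and almost invariant projections.

\begin{dfn}
A \emph{morphism} from $A$ to $B$ is a nonzero graded homomorphism $\phi\colon A\to B\otimes\Kk(\Ll)$, where $\Ll$ is a separable graded Hilbert space. Two morphisms $\phi,\phi'$ are \emph{approximately equivalent}, written $\phi\approx\phi'$, if there are degree-zero partial isometries $w_n$ from $\phi(1)$ to $\phi'(1)$ such that $w_n\phi(a)w_n^*\to\phi'(a)$ for all $a\in A$.
\end{dfn}

Morphisms compose by $\psi\phi=(\psi\otimes\id)\circ\phi$, and composition respects $\approx$. Since $B$ is saturated, every morphism is conjugate by a degree-zero partial isometry to one into $B\otimes\Kk$. A morphism induces the positive module map $\phi_*\colon[v]\mapsto[\phi(p_v)]$.

Let $\phi$ be a morphism. Consider the degree-zero elements $y\in B\otimes\Kk(\Ll,\ell^2(\ZZ^k)\otimes\Hh)$ such that $y^*y=\phi(1)$ and $y\phi(p_v)=\pi(p_v)y$ for all $v$. The monoid $\NN^k$ acts on them by
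\[
y^{(n)}=\sum_{\mu\in\Lambda^n}\pi(s_\mu)\,y\,\phi(s_\mu)^*.
\]
For two such elements $y,y'$ and for $\mu\in\Lambda^n$, we have
\begin{equation}\label{eq-intertwine}
\pi(s_\mu)y=y^{(n)}\phi(s_\mu),\qquad \phi(s_\mu)y^*=y^{(n)*}\pi(s_\mu),\qquad\sigma^n(y'y^*)=y'^{(n)}y^{(n)*}.
\end{equation}
We call $y$ a \emph{$\theta$-intertwiner} for $\phi$ if $\|y^{(e_i)}-y\|<\theta$ for all $i$.

\begin{lem}\label{lem-class}
Every morphism $\phi$ has a $\theta$-intertwiner $y$ for every $\theta>0$. For small $\theta$, the class $[\phi]=\langle yy^*\rangle\in K_0(T)$ depends only on the approximate equivalence class of $\phi$. It is flat, and $\ev[\phi]=\phi_*$.
\end{lem}

\begin{proof}
Since $\bar B$ is simple and each $t_v\Hh$ is infinite dimensional, there is an element $y_0$ as above with range under $1\otimes\e_{0,0}\otimes1$. The range of $y_0^{(n)}$ lies under $1\otimes\e_{-n,-n}\otimes1$, so these ranges are mutually orthogonal. Hence $R^{-k/2}\sum_{0\le n_i<R}y_0^{(n)}$ is a $2R^{-1/2}$-intertwiner.

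If $y$ and $y'$ are $\theta$-intertwiners, then $y'y^*\in D$ is a $2\theta$-invariant partial isometry by \eqref{eq-intertwine}. So $[\phi]$ is well defined. If $\phi\approx\phi'$, we may perturb the $w_n$ so that they intertwine the vertex projections exactly. Then $yw_n^*$ is a $\theta$-intertwiner for $\phi'$ for large $n$, and so $[\phi']=[\phi]$. Clearly $\ev[\phi]=\phi_*$. Finally, $[\phi]$ is represented by projections with arbitrarily small Lipschitz constants, so its Chern numbers vanish.
\end{proof}

\begin{thm}\label{thm-morphisms}
The map $\phi\mapsto[\phi]$ is a bijection from the approximate equivalence classes of morphisms from $A$ to $B$ onto the flat classes in $K_0(T(A,B))$.
\end{thm}

\begin{proof}
Suppose that $[\phi]=[\phi']$. Given $\varepsilon>0$, take $\theta\le\varepsilon$ from Lemma~\ref{lem-flat}(2), and take $\theta/2$-intertwiners $y$ for $\phi$ and $y'$ for $\phi'$. There is an $\varepsilon$-invariant partial isometry $w$ from $yy^*$ to $y'y'^*$. Then $y'^*wy$ is a degree-zero partial isometry from $\phi(1)$ to $\phi'(1)$. By \eqref{eq-commute} and \eqref{eq-intertwine}, it intertwines $\phi(s_e)$ and $\phi'(s_e)$ up to $2\varepsilon$ for every edge $e$. Hence $\phi\approx\phi'$.

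Now let $x$ be flat. For $\varepsilon=2^{-n}$, choose constants $\theta_n$ as in Lemma~\ref{lem-flat}(2), decreasing to $0$. That lemma gives $\theta_n$-invariant projections $q_n$ with $\langle q_n\rangle=x$, and $2^{-n}$-invariant partial isometries $w_n$ from $q_n$ to $q_{n+1}$. Put $y_n=w_{n-1}\cdots w_1q_1$ and $\phi_n=y_n^*\pi(\cdot)y_n$. Then
\[
\|\phi_{n+1}(a)-\phi_n(a)\|\le\|\pi(a)w_n-w_n\pi(a)\|.
\]
By \eqref{eq-commute}, the right side is summable when $a$ is a word in the generators. So the $\phi_n$ converge pointwise to a graded map $\phi$. Since $q_n=y_ny_n^*$ asymptotically commutes with $\pi(A)$, the map $\phi$ is a homomorphism and $\pi(a)y_n-y_n\phi(a)\to0$. Thus, for any $\theta>0$, the element $y_n$ is a $\theta$-intertwiner for $\phi$ when $n$ is large. Therefore $[\phi]=\langle q_n\rangle=x$.
\end{proof}

We can now prove our classification theorem.

\begin{thm}\label{thm-main}
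Let $\Lambda$ and $\Gamma$ be finite primitive aperiodic $k$-graphs, and let $A=C^*(\Lambda,c)$ and $B=C^*(\Gamma,c')$. For an isomorphism $\Phi\colon\Delta_\Lambda\to\Delta_\Gamma$ of ordered modules, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is induced by a graded isomorphism $A\otimes\Kk\to B\otimes\Kk$;
\item $\Phi$ is induced by a graded homomorphism $A\to B\otimes\Kk$; and
\item $\Phi=\ev(x)$ for some $x\in K_0(T(A,B))$ whose Chern numbers all vanish.
\end{enumerate}
If these conditions hold and $\Phi[1]=[1]$, then $\Phi$ is induced by a graded isomorphism $A\to B$. The algebras $A$ and $B$ are graded Morita equivalent if and only if some isomorphism $\Phi$ satisfies these conditions.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Theorem~\ref{thm-morphisms}. Suppose that $\phi\colon A\to B\otimes\Kk$ is as in (2).

Applying $\phi$ to coefficients gives a homomorphism $T(B,A)\to T(B,B)$, where the extra copy of $\Kk$ is absorbed into the multiplicity of $\Hh$. It sends $[\psi]$ to $[\phi\psi]$ for every morphism $\psi$ from $B$ to $A$, because it sends intertwiners to intertwiners. Since $\Phi$ is an isomorphism, the five lemma, applied over the faces $I_J$, shows that this homomorphism is an isomorphism on $K$-theory. A class is positive if and only if its image is. Since the trace on $\bar A$ is unique up to scaling, all Chern numbers are multiplied by one positive constant.

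The preimage of $[\id_B]$ is therefore flat. By Theorem~\ref{thm-morphisms}, there is a morphism $\psi$ with $\phi\psi\approx\id_B$. Since $\psi_*=\Phi^{-1}$, the same argument gives $\phi'$ with $\psi\phi'\approx\id_A$. Then $\phi\approx\phi\psi\phi'\approx\phi'$, and so $\psi\phi\approx\id_A$.

Let $B'=\phi(1)(B\otimes\Kk)\phi(1)$. Restrict $\psi\otimes\id$ to $B'$, and conjugate by a degree-zero partial isometry from $\psi\phi(1)$ to $1_A$. This gives a unital graded homomorphism $\psi'\colon B'\to A$ such that $\psi'\circ\phi$ and $\phi\circ\psi'$ are approximately inner through degree-zero unitaries. Elliott's intertwining argument \cite[Corollary~2.3.4]{Ro} gives an isomorphism $A\to B'$ that is a pointwise limit of conjugates of $\phi$. The argument uses only products of these unitaries and of their images, which have degree zero. So the isomorphism is graded and induces $\Phi$.

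If $\Phi[1]=[1]$, then $\phi(1)$ is equivalent to $1_B$ in $B_0\otimes\Kk$, and so $B'\cong B$. In general $\phi(1)$ is full in $B_0\otimes\Kk$. Hence a degree-zero multiplier implements an isomorphism $B'\otimes\Kk\cong B\otimes\Kk$, as in the proof of \cite[Theorem~2.10]{QRS}. This proves (1). The last assertion follows because saturated $\sigma$-unital graded algebras are graded Morita equivalent exactly when their univalent stabilisations are graded isomorphic \cite[Theorem~2.10 and Corollary~2.11]{QRS}.
\end{proof}

\begin{rmk}
By (2), if $A\otimes\Kk$ and $B\otimes\Kk$ are graded homotopy equivalent, then they are graded isomorphic. For $k=1$, condition (3) always holds, because $X_\Phi$ is path connected and there are no Chern numbers. This recovers the classification in \cite{BK}.
\end{rmk}

\section{Specialising to rank two}

In this section $k=2$ and the cocycles are trivial. There is just one Chern number, and we compute it as a de la Harpe--Skandalis determinant \cite{dHS}. Such determinants are also used in \cite{Na,KM}, and the signs below are reminiscent of the sign-gyration obstruction of \cite{KRW}.

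Let $\Phi\colon\Delta_\Lambda\to\Delta_\Gamma$ be an isomorphism of ordered modules, and write $M_i'$ for the coordinate matrices of $\Gamma$. Going far enough along the stationary system for $\Delta_\Gamma$, we find $n\in\NN^2$ and a nonnegative integer matrix $R$ with
\[
\Phi[v]=z^n\sum_wR(v,w)[w]\quad\text{and}\quad M_iR=RM_i'\quad(i=1,2).
\]
Let $\xi'$ be the positive right eigenvector for $\Gamma$ with $R\xi'=\xi$. Let $\Rr$ be a set of edges, of which $R(v,w)$ have range $v\in\Lambda^0$ and source $w\in\Gamma^0$. Choose bijections $\Lambda^{e_i}\Rr\to\Rr\Gamma^{e_i}$ that preserve ranges and sources. They give two bijections
\[
v\Lambda^\one\Rr w\to v\Rr\Gamma^\one w,
\]
one for each order in which paths of degree $\one$ can be factorised. Let $\epsilon(v,w)\in\{0,1\}$ be the parity of the permutation by which they differ. Define
\[
G_\Lambda=\sum_{v,v'\in\Lambda^0}\ZZ[\rho_1^{\pm1},\rho_2^{\pm1}]\,\eta_v\xi_{v'},\qquad
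\delta(\Phi)=\frac1{2\rho_1\rho_2}\sum_{v,w}\eta_v\,\epsilon(v,w)\,\xi'_w\ \in\ \RR/G_\Lambda.
\]

\begin{thm}\label{thm-two}
The class $\delta(\Phi)$ does not depend on the choices made, and the conditions of Theorem~\ref{thm-main} hold if and only if $\delta(\Phi)=0$.
\end{thm}

\begin{proof}
Scale $\tau$ so that $\tau(\Phi[v])=\xi_v$. Then $\bar\tau(K_0(D))=G_\Lambda$. Since $X_\Phi$ is simply connected, $T$ contains projections of fibre class $\Phi$, and any two of them agree on $\partial I^2$ after a homotopy. Their fillings differ by arbitrary elements of $\pi_2(X_\Phi)$. By \eqref{eq-sphere}, their Chern numbers therefore form exactly one coset of $G_\Lambda$. It suffices to show that this coset is $\delta(\Phi)$. Signs do not matter, because $2\delta(\Phi)=0$.

Call a family $(S_e)$ in some $B\otimes\Kk(\Ll)$, indexed by the edges of $\Lambda$, a \emph{frame} if each $S_e$ has degree $d(e)$ and the Cuntz--Krieger relations hold in each colour, with common vertex projections $P_v$ of class $\Phi[v]$. Its \emph{curvature} is
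\[
\Omega=\sum_{ef=f'e'}S_eS_fS_{e'}^*S_{f'}^*,\qquad e,e'\in\Lambda^{e_1},\quad f,f'\in\Lambda^{e_2}.
\]
This is a unitary in the AF algebra $\bigoplus_vP_v(B\otimes\Kk(\Ll))_0P_v$. Give that algebra the trace that is $\eta_v\tau$ on the $v$th summand. Let $\Det$ be the associated determinant, the homomorphism from its unitary group to $\RR/G_\Lambda$ that sends $e^{2\pi ia}$ to the trace of $a$.

The endomorphisms $\alpha_i(a)=\sum_{e\in\Lambda^{e_i}}S_eaS_e^*$ preserve this trace. After a degree-zero conjugation, any other frame is obtained by multiplying each $S_e$ of colour $i$ on the left by a unitary $U_i$ of this algebra. Its curvature is $U_1\alpha_1(U_2)\Omega\,\alpha_2(U_1)^*U_2^*$. So $\Det\Omega$ is the same for all frames.

Let $h\in T$ be a projection of fibre class $\Phi$, and let $q=h(0)$. Let $a_i$ be parallel transport for the Grassmann connection along $I_{\{i\}}$; it is a partial isometry from $q$ to $\sigma_i(q)$. Then $S_e=a_i^*\pi(s_e)q$, for $e\in\Lambda^{e_i}$, is a frame. Its curvature is $a_1^*\sigma_1(a_2)^*\sigma_2(a_1)a_2$, which is the holonomy around $\partial I^2$. Write $h=yy^*$ on $I^2$ with $y^*y=q$. Since $\bar\tau(h\,dh\,dh)=d\,\bar\tau(y^*dy)$, Stokes' theorem shows that the Chern number of $h$ is $\pm\Det\Omega$ modulo $G_\Lambda$.

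On the other hand, take $\Ll=\ell^2(\Rr)$, placed in degree $n$. Writing the chosen bijections as $ea=bf$, we obtain the frame
\[
P_v=\sum_{a\in v\Rr}p_{s(a)}\otimes\e_{a,a},\qquad S_e=\sum_{ea=bf}s_f\otimes\e_{b,a}.
\]
Its curvature is a direct sum of permutation matrices, one for each set $v\Rr\Gamma^\one w$, of parity $\epsilon(v,w)$. A minimal projection in that block has trace $\eta_v\xi'_w/\rho_1\rho_2$. Hence $\Det\Omega=\delta(\Phi)$.
\end{proof}

A one-vertex $2$-graph $\Lambda_\theta$ with $m$ blue edges $b_i$ and $n$ red edges $r_j$ is given by a permutation $\theta$ of $\{1,\dots,m\}\times\{1,\dots,n\}$, through the rule $b_ir_j=r_{j'}b_{i'}$ when $\theta(i,j)=(i',j')$.

\begin{cor}\label{cor-one-vertex}
Let $\Lambda_\theta$ and $\Lambda_{\theta'}$ be aperiodic one-vertex $2$-graphs with edge numbers $(m,n)$ and $(m',n')$. The following are equivalent:
\begin{enumerate}
\item $C^*(\Lambda_\theta)$ and $C^*(\Lambda_{\theta'})$ are graded isomorphic;
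\item they are graded Morita equivalent; and
\item $(m,n)=(m',n')$, and either $mn$ is even or $\operatorname{sgn}\theta=\operatorname{sgn}\theta'$.
\end{enumerate}
\end{cor}

\begin{proof}
The dimension module determines $\rho=(m,n)$, so we may assume that $(m,n)=(m',n')$. Both dimension modules, and the group $G_{\Lambda_\theta}$, are then $\ZZ[1/mn]$. Up to a power of $z$, any order isomorphism $\Phi$ is multiplication by a positive integer $R$ that is invertible in this ring. Choose the bijections to be the flips. The resulting permutation has the parity of $R$ copies of $\theta'\theta^{-1}$, and $\delta(\Phi)=\epsilon/(2mnR)$. This is zero if $mn$ is even. If $mn$ is odd, then $R$ is odd, and $\delta(\Phi)=0$ exactly when the signs agree. Since $\Phi=\id$ preserves $[1]$, Theorems~\ref{thm-main} and~\ref{thm-two} give the result.
\end{proof}

\begin{rmk}
For $(m,n)=(3,5)$, every $\Lambda_\theta$ is aperiodic, because periodicity would give a bijection $\Lambda^g\to\Lambda^h$ with $g\neq h$ \cite[Lemma~5.1]{HLRS}. All these algebras are isomorphic to $\mathcal O_3\otimes\mathcal O_5$ \cite[Section~5]{Ev}, and they have the same pointed dimension module. The $15!$ factorisation rules give exactly two conjugacy classes of gauge actions.
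\end{rmk}

\section{Bounding the obstruction}

We return to arbitrary $k$, still with trivial cocycles. In this section we show that the obstruction is controlled by the stable homotopy groups of spheres $\pi_j^s$. We construct classes over the torus out of permutation matrices, for which the Chern numbers vanish automatically.

We use the functor $K$ from symmetric monoidal topological groupoids to connective spectra. It is lax symmetric monoidal and preserves filtered colimits \cite{GGN}. The map $B\Cc\to\Omega^\infty K(\Cc)$ is a group completion \cite{Seg,McS}, and $K$ sends the groupoid of finite sets to the sphere spectrum \cite{Seg}. The group $\pi_j^s$ is finite for $j>0$, and it has no $p$-torsion for $0<j<2p-3$ \cite{Ser}. Actions on spaces and spectra are understood up to coherent homotopy. A \emph{homotopy fixed point} of a $\ZZ^k$-space is a section of its Borel construction over $B\ZZ^k=\TT^k$.

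Take $\Hh$ to be an infinite multiple of the path representation on the orbit of an infinite path, so that each $t_\mu$ is a partial permutation of a basis. Let $F$ be the inductive limit of copies of $\bigoplus_v\Kk(t_v\Hh)$ under $a\mapsto\sum_{\mu\in\Lambda^\one}t_\mu at_\mu^*$. This is a simple AF algebra with an action of $\ZZ^k$, and it does not depend on $\Gamma$. The algebra
\[
E=\bar B\otimes F\cong\varinjlim(D,\sigma^\one)
\]
carries the diagonal action, which extends $\sigma$, and the invariant trace $\bar\tau$. A positive module map $\Phi$ gives a nonzero positive invariant class in $K_0(E)$, which we also denote by $\Phi$.

Each algebra $C\in\{\bar B,F,E\}$ is the closure of an increasing union of finite-dimensional algebras with distinguished matrix units. The inclusions and the action of $\ZZ^k$ send matrix units to sums of matrix units. Let $\Cc(C)$ be the discrete groupoid whose objects are the diagonal projections in matrix algebras over $C$, and whose morphisms are the partial isometries that are sums of matrix units. It is symmetric monoidal under direct sum. Put $\Sp(C)=K(\Cc(C))$. Spectra of this kind were studied for ample groupoids by Li \cite{Li}.

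The groupoid $\Cc(C)$ is a filtered colimit of groupoids equivalent to finite powers of the groupoid of finite sets. So $\Sp(C)$ is a filtered colimit of finite wedges of sphere spectra. Thus it is a Moore spectrum for $K_0(C)$, and
\begin{equation}\label{eq-moore}
\pi_j\Sp(C)=K_0(C)\otimes\pi_j^s.
\end{equation}
The tensor product gives an equivariant map
\begin{equation}\label{eq-smash}
\Sp(\bar B)\wedge\Sp(F)\to\Sp(E).
\end{equation}
It is an isomorphism on homology, and hence an equivalence.

\begin{lem}\label{lem-fixed}
Let $\Phi$ be a positive module map. If the component $\Omega^\infty_\Phi\Sp(E)$ has a homotopy fixed point, then $\Phi=\ev(x)$ for a flat class $x$.
\end{lem}

\begin{proof}
Let $\Cc=\Cc(E)$. Let $\Pp$ be the groupoid of all projections and partial isometries in matrix algebras over $E$, with the norm topology on the sets of morphisms. Taking the components of $\Phi$, we obtain a commutative square of $\ZZ^k$-spaces
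\[
\begin{array}{ccc}
B\Cc_\Phi&\longrightarrow&B\Pp_\Phi\\
\downarrow&&\downarrow\\
\Omega^\infty_\Phi\Sp(E)&\longrightarrow&\Omega^\infty_\Phi K(\Pp).
\end{array}
\]
By Lemma~\ref{lem-Kstable}, inclusions of nonzero unital corners over $E$ induce weak equivalences of unitary groups. By the group completion theorem, the right vertical map is then a homology equivalence. Both of its spaces are simply connected, so it is a weak equivalence.

The space $B\Cc_\Phi$ is the classifying space of a locally finite group, so it is rationally acyclic. By \eqref{eq-moore}, so is $\Omega^\infty_\Phi\Sp(E)$. Hence the left vertical map induces an isomorphism on the real cohomology of the Borel constructions.

Choose a projection $q\in E$ of class $\Phi$. The Borel construction of $B\Pp_\Phi$ is the classifying space of the Banach--Lie group
\[
\Uu=\{(y,n)\in E\times\ZZ^k:y^*y=\sigma^n(q),\ yy^*=q\},\qquad(y,n)(y',n')=(y\sigma^n(y'),n+n').
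\]
Since $\bar\tau$ is invariant, the polynomials $a\mapsto\bar\tau(a^j)$ on the Lie algebra of $\Uu$ are $\Ad$-invariant. After normalisation they give Chern--Weil classes in $H^{2j}(B\Uu;\RR)$ for $j\geq1$. The map from the Borel construction of $B\Cc_\Phi$ to $B\Uu$ factors through the classifying space of $\Uu$ with the discrete topology. It therefore classifies a flat bundle, and these classes pull back to zero. By the previous paragraph, they also pull back to zero on the Borel construction of $\Omega^\infty_\Phi\Sp(E)$.

A homotopy fixed point thus gives a principal $\Uu$-bundle over $\TT^k$ whose Chern--Weil classes vanish and whose associated $\ZZ^k$-bundle is $\RR^k$. This is an equivariant bundle over $\RR^k$ of Hilbert modules isomorphic to $qE$. A partition of unity realises it as the range of a projection $f$ in a matrix algebra over the mapping torus of $E$. Computing with the Grassmann connection shows that the Chern numbers of $f$ vanish.

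The mapping torus of $E$ is an inductive limit of copies of $T$, so $f$ is homotopic to a projection over one of them. Let $x\in K_0(T)$ be its class. Then $\ev(x)$ and $\Phi$ are invariant elements of $K_0(D)$ with the same image in $K_0(E)$. Hence they are equal, and $x$ is flat.
\end{proof}

\begin{thm}\label{thm-finite}
Let $\Lambda$ be a finite primitive aperiodic $k$-graph, and let $\Gamma$ range over the finite primitive aperiodic $k$-graphs with $\Delta_\Gamma\cong\Delta_\Lambda$ as ordered modules.
\begin{enumerate}
\item The algebras $C^*(\Gamma)$ fall into finitely many graded Morita equivalence classes. Those with $(\Delta_\Gamma,[1])\cong(\Delta_\Lambda,[1])$ fall into finitely many graded isomorphism classes.
\item If $p\Delta_\Lambda=\Delta_\Lambda$ for every prime $p\le k/2+1$, then every isomorphism $\Delta_\Lambda\to\Delta_\Gamma$ of ordered modules satisfies the conditions of Theorem~\ref{thm-main}.
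\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\Delta=\Delta_\Lambda$, and fix a Moore spectrum $\mathbf M$ for $\Delta$. For each $\Gamma$, fix an isomorphism $\Delta_\Gamma\cong\Delta$ of ordered modules, preserving $[1]$ if possible. The $\ZZ^k$-spectrum $\Sp(\bar B)$ is then classified by a lift of the given map $\TT^k\to B\operatorname{Aut}(\Delta)$ to $B\operatorname{hAut}(\mathbf M)$. Here $\operatorname{Aut}$ refers to group automorphisms and $\operatorname{hAut}$ to self-equivalences. There are exact sequences
\[
0\to\operatorname{Ext}(\Delta,\Delta\otimes\pi^s_{j+1})\to[\Sigma^j\mathbf M,\mathbf M]\to\operatorname{Hom}(\Delta,\Delta\otimes\pi_j^s)\to0\qquad(j\geq0).
\]
The group $\Delta$ is torsion-free of finite rank. So the groups $\Delta\otimes\pi_j^s$ and the Hom terms are finite for $j\geq1$, and the Ext terms vanish. Hence the fibre of $B\operatorname{hAut}(\mathbf M)\to B\operatorname{Aut}(\Delta)$ is simply connected with finite homotopy groups. Since $\TT^k$ is a finite complex, there are only finitely many lifts up to homotopy.

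It remains to compare two graphs with homotopic lifts; we rename them $\Lambda$ and $\Gamma$. There is an equivariant equivalence $\Sp(\bar A)\to\Sp(\bar B)$ that induces the chosen identification $\Phi$ of their dimension modules. By \eqref{eq-smash}, it gives an equivariant equivalence
\[
\Omega^\infty_{\id}\Sp(\bar A\otimes F)\to\Omega^\infty_\Phi\Sp(\bar B\otimes F).
\]
We claim that the left side has a homotopy fixed point. Choose basis vectors $\zeta_v\in t_v\Hh$. For the morphism $\id_A$, consider $y=\sum_vp_v\otimes(\delta_0\otimes\zeta_v)$, and put $q=yy^*$ and $a_n=y^{(n)}y^*$. Each $a_n$ is a morphism from $q$ to $\sigma^n(q)$ in $\Cc(\bar A\otimes F)$, and $a_{m+n}=\sigma^m(a_n)a_m$ by \eqref{eq-intertwine}. This cocycle extends from $\NN^k$ to $\ZZ^k$. It therefore gives a homotopy fixed point of $B\Cc(\bar A\otimes F)_{\id}$, which proves the claim. Lemma~\ref{lem-fixed} and Theorem~\ref{thm-main} now apply to $\Phi$.

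(2) For $1\le j\le k-1$, only primes $p\le k/2+1$ divide the order of $\pi_j^s$. The group $K_0(E)=\Delta_\Gamma\otimes K_0(F)$ is divisible by these primes. By \eqref{eq-moore}, the space $\Omega^\infty_\Phi\Sp(E)$ is $(k-1)$-connected for every isomorphism $\Phi$. So its Borel construction has a section over $\TT^k$, and Lemma~\ref{lem-fixed} applies.
\end{proof}

The condition $p\Delta_\Lambda=\Delta_\Lambda$ says that $M_1\cdots M_k$ is nilpotent modulo $p$. Corollary~\ref{cor-one-vertex} shows that the hypothesis in (2) cannot be omitted. Our last result removes primitivity.

\begin{cor}\label{cor-simple}
Consider the finite $k$-graphs without sources whose $C^*$-algebras are simple and whose dimension modules are isomorphic to a given ordered module $\Delta$. Their $C^*$-algebras fall into finitely many graded Morita equivalence classes. If $p\Delta=\Delta$ for every prime $p\le k/2+1$, then they are all graded Morita equivalent.
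\end{cor}

\begin{proof}
Let $\Lambda$ be such a graph, and let $o$ be a vertex in a minimal nonempty hereditary set $H$. Then $H\Lambda$ is strongly connected. Each of its coordinate matrices has strictly positive left and right eigenvectors, with a positive eigenvalue \cite[Proposition~3.1]{HLRS}. So $o$ lies on a cycle of each colour. It follows that the group $L$ generated by $d(o\Lambda o)$ has finite index in $\ZZ^k$, and that $d(o\Lambda o)$ contains every element of $L$ whose coordinates are all large.

Let $H_0=\{v\in H:d(o\Lambda v)\subseteq L\}$, and choose a basis $n_1,\dots,n_k$ of $L$ with strictly positive entries. The sets $(\Lambda')^m=H_0\Lambda^{\sum_im_in_i}$ form a primitive $k$-graph $\Lambda'$ with vertex set $H_0$. By the Cuntz--Krieger relations and gauge-invariant uniqueness \cite{KP}, $C^*(\Lambda')$ is the corner of $C^*(\Lambda)$ given by $\sum_{v\in H_0}p_v$, with the gradings matched through $\ZZ^k\cong L$. This corner is full and simple, so $\Lambda'$ is aperiodic.

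The module $\Delta_\Lambda$ is the direct sum of the translates of the simple dimension group $\Delta_{\Lambda'}$, indexed by $\ZZ^k/L$. So $\Delta$ determines $L$, as the stabiliser of any minimal order ideal, and it determines $\Delta_{\Lambda'}$ as an ordered $L$-module. Use the same basis of $L$ for all the graphs, and apply Theorem~\ref{thm-finite} to the graphs $\Lambda'$.
\end{proof}

\end{document}
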